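\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\bA}{\bs{A}}\newcommand{\bB}{\bs{B}}\newcommand{\bC}{\bs{C}}
\newcommand{\bE}{\bs{E}}\newcommand{\bG}{\bs{G}}\newcommand{\bH}{\bs{H}}
\newcommand{\bI}{\bs{I}}\newcommand{\bM}{\bs{M}}\newcommand{\bN}{\bs{N}}
\newcommand{\bP}{\bs{P}}\newcommand{\bQ}{\bs{Q}}\newcommand{\bR}{\bs{R}}
\newcommand{\bS}{\bs{S}}\newcommand{\bV}{\bs{V}}\newcommand{\bW}{\bs{W}}
\newcommand{\bX}{\bs{X}}\newcommand{\bY}{\bs{Y}}\newcommand{\bZ}{\bs{Z}}
\newcommand{\bO}{\bs{0}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{On the Single Crossing of MMSE Eigenvalues in MIMO Gaussian Channels: A Data Processing Proof}
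\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the ``single crossing point'' theorem of Bustin, Payar\'o, Palomar and Shamai. The theorem concerns the matrix $\bQ(t)$, the MMSE matrix of a Gaussian input minus that of an arbitrary input, and states that no eigenvalue of $\bQ(t)$ changes sign more than once as a parallel Gaussian channel improves. We show that an explicit matrix congruent to $\bQ(t)$ is non-decreasing in $t$. This follows by applying, to a single auxiliary vector, the fact that degrading an observation cannot reduce the MMSE. No derivative is taken and no matrix is inverted. Singular covariances, non-diagonal channels and side information are covered by the same lines.
\end{abstract}

\section{Introduction}

Mutual information and the minimum mean-square error (MMSE) are tied together in the Gaussian channel
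\begin{equation}\label{eq:model}
\bY=\bH\bX+\bN ,
\end{equation}
where $\bN$ is standard Gaussian and independent of $\bX$. By the I-MMSE relationship \cite{GSV,PV}, every input with finite second moments satisfies
\begin{equation}\label{eq:immse}
\nabla_{\bH} I(\bX;\bY)=\bH\bE ,
\end{equation}
where $\bE$ is the MMSE matrix. This identity has led to a proof of the entropy power inequality \cite{VG}, to optimal power allocations \cite{LTV}, and to a number of multi-user converses, surveyed in \cite{survey}. Several of these converses rely on the scalar ``single crossing point'' property \cite{GWSV}: the MMSE curves of a Gaussian input and of any other input change order at most once.

Bustin, Payar\'o, Palomar and Shamai \cite{BPPS10,BPPS13} found the vector form of this property. They let $\bH$ run along a non-decreasing path $\bR(t)$ of non-negative diagonal matrices, and showed that the property holds for every eigenvalue of the difference $\bQ(t)$ of the two MMSE matrices. Their proof starts from the Jacobian of the MMSE matrix \cite{PP} and bounds $\bQ'(t)$ by Jensen's inequality. It then diagonalizes the two MMSE matrices simultaneously at each point, differentiates the eigenvalues, and passes from local to global information. The last step is informal in \cite{BPPS10} and is completed in \cite{BPPS13}, which uses Rellich's perturbation theory.

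The shortest route that we know of in the literature goes through the monotonicity of $\bE^{-1}-\bH^T\bH$. This is due to Reeves, Pfister and Dytso \cite{RPD}; see \cite{RP} for the scalar version, and \cite{EU} for a form that follows from the matrix Fisher information inequality. On that route one first proves a nonlinear matrix inequality. One then matches the signs of the eigenvalues of a difference of inverses with those of $\bQ(t)$, and singular covariances need separate treatment.

Our aim is to avoid these steps. If $\bC$ is the covariance of the Gaussian input and $\bA(t)=\bI+\bC\bR(t)^T\bR(t)$, we show that
\[
\bA(t)\bQ(t)\bA(t)^T \quad\text{is non-decreasing in } t .
\]
The statement is linear in the MMSE matrices. It is the data processing inequality for estimating the vector $\bX-\bC\bH^T\bN$, and the theorem follows from it at once.

The argument has several antecedents. Dytso \emph{et al.} \cite{MMPE} proved the single crossing bound for the scalar-valued MMSE without derivatives, using two observations and a suboptimal estimator. For $\bC=\bI$ and $\bR(t)=\sqrt{t}\,\bI$, the above monotonicity is contained, after a change of time, in the martingale property of the F\"ollmer drift and the formula for its covariance \cite[Prop.~1]{EM}. Data processing proofs of related inequalities appear in \cite{Zamir,VG}, and subtracting two error covariances is a standard comparison device in Kalman filtering (see, e.g., \cite{BGPK}). What we add is the monotone congruence for arbitrary $\bC$ and $\bR(t)$, its elementary proof, and its use for the eigenvalues. None of these earlier results is used in the proof.

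Section~\ref{sec:def} fixes the notation and Section~\ref{sec:pre} collects textbook facts. The theorem is proved in Section~\ref{sec:main}. Sections~\ref{sec:mi} and~\ref{sec:bc}, on which the proof does not depend, recover the consequences drawn in \cite{BPPS10} for the mutual information and for the broadcast channel (BC).

\section{Definitions}\label{sec:def}

The MMSE matrix of a random vector $\bV$ given an observation $\bY$ is
\[
\cE(\bV|\bY)=\Ex\{\Cov(\bV|\bY)\},
\]
that is, the covariance of $\bV-\Ex\{\bV|\bY\}$. Let $\bX$ be an arbitrary random vector in $\mathbb{R}^n$, and let $\bX_G$ be a zero-mean Gaussian vector with any covariance $\bC\succeq\bO$. For a family of $n\times n$ channel matrices $\bR(t)$, $t\ge0$, set
\begin{align*}
\bE(t)&=\cE(\bX\,|\,\bR(t)\bX+\bN),\\
\bE_G(t)&=\cE(\bX_G\,|\,\bR(t)\bX_G+\bN),\\
\bQ(t)&=\bE_G(t)-\bE(t).
\end{align*}
We assume only that $\bE(t)$ is finite at the values of $t$ considered, so that $\bQ(t)$ is defined. Finite second moments of $\bX$ are sufficient. The eigenvalues of a symmetric matrix are listed with multiplicity as $\lambda_1\ge\dots\ge\lambda_n$.

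\section{Preliminaries}\label{sec:pre}

We first specify the path. Call $\bR(t)$ \emph{monotone} if $\bR(s)^T\bR(s)\preceq\bR(t)^T\bR(t)$ whenever $s\le t$. The paths of \cite{BPPS10}, which are diagonal with non-negative, non-decreasing entries, are monotone. The following standard factorization \cite{Douglas} says that an earlier channel on such a path is a degraded version of a later one.

\begin{lemma}\label{lem:path}
If $\bR_1^T\bR_1\preceq\bR_2^T\bR_2$, then $\bR_1=\bG\bR_2$ for some $\bG$ with $\bG\bG^T\preceq\bI$.
\end{lemma}
\begin{proof}
Let $\bG$ map $\bR_2\bs{x}$ to $\bR_1\bs{x}$, and let it vanish on the orthogonal complement of the range of $\bR_2$. Since $\|\bR_1\bs{x}\|\le\|\bR_2\bs{x}\|$, this is a well-defined contraction.
\end{proof}

For diagonal channels, $\bG$ is just the diagonal matrix of gain ratios. Next come two rules for MMSE matrices.

\begin{lemma}\label{lem:rules}
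Let $\bZ$ be independent of $(\bV,\bY)$. For a constant matrix $\bA$ and measurable functions $f$ and $g$,
\begin{gather}
\cE(\bA\bV+f(\bY)+\bZ\,|\,\bY)=\bA\,\cE(\bV|\bY)\bA^T+\Cov(\bZ),\label{eq:affine}\\
\cE(\bV\,|\,g(\bY,\bZ))\succeq\cE(\bV|\bY).\label{eq:dpi}
\end{gather}
\end{lemma}
\begin{proof}
Given $\bY$, the term $f(\bY)$ is constant, while $\bZ$ keeps its law and is independent of $\bV$. This gives \eqref{eq:affine}. By the law of total covariance, the left side of \eqref{eq:dpi} is at least $\cE(\bV|\bY,\bZ)$, which equals $\cE(\bV|\bY)$.
\end{proof}

Finally, we use two facts about a real symmetric matrix $\bP$ \cite[Secs.~4.3, 4.5]{HJ}. If $\bP\preceq\widetilde{\bP}$, then $\lambda_i(\bP)\le\lambda_i(\widetilde{\bP})$ for all $i$ (Weyl). If $\bA$ is invertible, then $\lambda_i(\bA\bP\bA^T)$ and $\lambda_i(\bP)$ have the same sign in $\{-1,0,1\}$ (Sylvester).

\section{Single Crossing of the Eigenvalues}\label{sec:main}

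Fix a monotone path, and define
\[
\bA(t)=\bI+\bC\bR(t)^T\bR(t),\qquad
\bM(t)=\bA(t)\bQ(t)\bA(t)^T .
\]

\begin{lemma}\label{lem:mono}
If $t_1\le t_2$, then $\bM(t_1)\preceq\bM(t_2)$.
\end{lemma}
\begin{proof}
Write $\bR_j=\bR(t_j)$ and $\bA_j=\bA(t_j)$, and take $\bG$ from Lemma~\ref{lem:path}. Let $\bX$, $\bN_2\sim\mathcal{N}(\bO,\bI)$ and $\bZ\sim\mathcal{N}(\bO,\bI-\bG\bG^T)$ be independent. Then $\bN_1=\bG\bN_2+\bZ$ is standard Gaussian, and the outputs $\bY_j=\bR_j\bX+\bN_j$ satisfy $\bY_1=\bG\bY_2+\bZ$. Put
\[
\bV=\bX-\bC\bR_2^T\bN_2,\qquad
\bW=\bC(\bR_1^T\bN_1-\bR_2^T\bN_2).
\]
We have $\Ex\{\bW\bN_1^T\}=\bC(\bR_1^T-\bR_2^T\bG^T)=\bO$. Since the noises are jointly Gaussian and independent of $\bX$, it follows that $\bW$ is independent of $(\bX,\bY_1)$. Substituting $\bN_j=\bY_j-\bR_j\bX$ gives two expressions for $\bV$:
\[
\bV=\bA_1\bX-\bC\bR_1^T\bY_1+\bW=\bA_2\bX-\bC\bR_2^T\bY_2 .
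\]
By \eqref{eq:dpi}, $\cE(\bV|\bY_1)\succeq\cE(\bV|\bY_2)$. By \eqref{eq:affine}, this reads
\begin{equation}\label{eq:any}
\bA_1\bE(t_1)\bA_1^T+\Cov(\bW)\succeq\bA_2\bE(t_2)\bA_2^T .
\end{equation}

Now take $\bX_G$ as the input, which leaves $\bW$ unchanged. Then $\Ex\{\bV\bY_2^T\}=\bC\bR_2^T-\bC\bR_2^T=\bO$, so by joint Gaussianity $\bV$ is independent of $(\bY_2,\bZ)$. Both $\cE(\bV|\bY_1)$ and $\cE(\bV|\bY_2)$ therefore equal $\Cov(\bV)$, and
\begin{equation}\label{eq:gauss}
\bA_1\bE_G(t_1)\bA_1^T+\Cov(\bW)=\bA_2\bE_G(t_2)\bA_2^T .
\end{equation}
Subtracting \eqref{eq:any} from \eqref{eq:gauss} proves the lemma.
\end{proof}

The main result, Theorem~1 of \cite{BPPS10}, now follows.

\begin{theorem}\label{thm:main}
For every input $\bX$, every $\bC\succeq\bO$, every monotone path and every $i$, the function $t\mapsto\sgn\lambda_i(\bQ(t))$ is non-decreasing. In particular, an eigenvalue of $\bQ(t)$ has at most one zero crossing, and that crossing is from below.
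\end{theorem}
\begin{proof}
The matrix $\bA(t)$ is invertible, because
\[
\det\bA(t)=\det\bigl(\bI+\bR(t)\bC\bR(t)^T\bigr)\ge1 .
\]
Hence $\lambda_i(\bQ(t))$ has the sign of $\lambda_i(\bM(t))$ (Sylvester), and $\lambda_i(\bM(t))$ is non-decreasing by Lemma~\ref{lem:mono} (Weyl).
\end{proof}

\begin{corollary}\label{cor:sign}
If $\bQ(t')\succeq\bO$, then $\bQ(t)\succeq\bO$ for $t\ge t'$. If $\bQ(t')\preceq\bO$, then $\bQ(t)\preceq\bO$ for $t\le t'$.
\end{corollary}

\begin{remark}[Side information]\label{rem:U}
Let $(\bX,U)$ be independent of the noise, and put $\bE^u(t)=\cE(\bX|\bR(t)\bX+\bN,U)$ and $\bQ^u(t)=\bE_G(t)-\bE^u(t)$. Appending $U$ to both observations gives \eqref{eq:any} for $\bE^u$, and \eqref{eq:gauss} is unchanged. Thus Lemma~\ref{lem:mono}, Theorem~\ref{thm:main} and Corollary~\ref{cor:sign} hold for $\bQ^u$.
\end{remark}

\begin{remark}[Labelling]
The conclusion also holds if the eigenvalues are followed along continuous branches instead of being ordered. By Theorem~\ref{thm:main}, the number of negative eigenvalues never increases and the number of positive ones never decreases. If a branch went from non-negative to negative, the first number would increase just after the last zero of the branch on that interval. If it went from positive to non-positive, the second number would drop at its first zero there.
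\end{remark}

\begin{remark}[Diagonal entries and traces]
Two further single crossing properties, proved separately in \cite{BPPS13}, can be read off Lemma~\ref{lem:mono}. If $\bC$ and $\bR(t)$ are diagonal, then $[\bA(t)]_{ii}^2[\bQ(t)]_{ii}$ is non-decreasing. If $\bC=\sigma^2\bI$ and $\bR(t)=\sqrt t\,\bI$, then $(1+\sigma^2t)^2\tr(\bP\bQ(t))$ is non-decreasing for every $\bP\succeq\bO$.
\end{remark}

\section{Consequences for the Mutual Information}\label{sec:mi}

The arguments in this section and the next are those of \cite{BPPS10}. We include them to show that Section~\ref{sec:main} supplies all the crossing information they need.

Suppose that $\Ex\{\bX\bX^T\}\preceq\bS$, and that the monotone path is continuous and piecewise continuously differentiable, with $\bR(0)=\bO$. Write $\bY(t)=\bR(t)\bX+\bN$ and
\[
\Delta(t)=\tfrac12\log\det\bigl(\bI+\bR(t)\bC\bR(t)^T\bigr)-I(\bX;\bY(t)|U).
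\]
Apply \eqref{eq:immse} to $\bX_G$, and to $\bX$ given each value of $U$. Integrating along the path gives
\begin{equation}\label{eq:int}
\Delta(t)=\int_0^t\tr\bigl(\bB(\tau)\bQ^u(\tau)\bigr)\,d\tau ,
\end{equation}
where $\bB=\frac12(\bR^T\bR)'\succeq\bO$. The integrand is non-negative where $\bQ^u\succeq\bO$ and non-positive where $\bQ^u\preceq\bO$.

\begin{lemma}\label{lem:match}
If $\bH=\bR(t')$ is invertible, there is a covariance $\bC$ with $\bO\preceq\bC\preceq\bS$ such that $\Delta(t')=0$ and $\Delta(t)\ge0$ for all $t\ge t'$.
\end{lemma}
\begin{proof}
Let $F(\bC)$ denote $\bE_G(t')$ as a function of $\bC$, so that
\[
\bH F(\bC)\bH^T=\bI-(\bI+\bH\bC\bH^T)^{-1}.
\]
Thus $F$ maps the positive semidefinite cone bijectively onto $\{\bP\succeq\bO:\bH\bP\bH^T\prec\bI\}$, and both $F$ and $F^{-1}$ are continuous and order preserving. The linear estimator that is optimal for a Gaussian input of covariance $\bS$ shows that $\bE^u(t')\preceq F(\bS)$. For $\nu\in[0,1]$, take
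\[
\bC=F^{-1}\bigl((1-\nu)\bE^u(t')+\nu F(\bS)\bigr).
\]
Then $\bO\preceq\bC\preceq\bS$ and $\bQ^u(t')\succeq\bO$.

For $\nu=0$ we have $\bQ^u(t')=\bO$, so Corollary~\ref{cor:sign} and \eqref{eq:int} give $\Delta(t')\le0$. For $\nu=1$ we have $\bQ^u(0)=\bS-\cE(\bX|U)\succeq\bO$, so they give $\Delta(t')\ge0$. By continuity, some $\nu$ gives $\Delta(t')=0$. Since $\bQ^u(t')\succeq\bO$, they also show that $\Delta$ is non-decreasing beyond $t'$.
\end{proof}

\section{Application: The Parallel Degraded BC}\label{sec:bc}

Consider the BC $\bY_j=\bH_j\bX+\bN_j$, $j=1,2$, with diagonal matrices $\bO\prec\bH_1\preceq\bH_2$ and the constraint $\Ex\{\bX\bX^T\}\preceq\bS$. Its capacity region consists of the rate pairs with $r_1\le I(U;\bY_1)$ and $r_2\le I(\bX;\bY_2|U)$, for some admissible $(U,\bX)$ such that $U-\bX-(\bY_1,\bY_2)$ is a Markov chain \cite{Cover}.

Fix such a pair $(U,\bX)$. Take the piecewise linear path through $\bO$, $\bH_1$ and $\bH_2$, and choose $\bC$ by Lemma~\ref{lem:match} at the point $\bH_1$. Since $I(U;\bY_1)=I(\bX;\bY_1)-I(\bX;\bY_1|U)$, and a Gaussian input maximizes $I(\bX;\bY_1)$, we obtain
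\begin{align*}
r_1&\le\frac12\log\frac{\det(\bI+\bH_1\bS\bH_1^T)}{\det(\bI+\bH_1\bC\bH_1^T)},\\
r_2&\le\frac12\log\det(\bI+\bH_2\bC\bH_2^T),
\end{align*}
with $\bO\preceq\bC\preceq\bS$. These are the rates of Gaussian superposition coding, so we recover the known capacity region \cite{WSS}.

\end{document}
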